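\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assu}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\TV}{\mathrm{TotVar}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[The Ole\u{\i}nik estimate for nonlocal traffic models]{The Ole\u{\i}nik estimate for nonlocal traffic models:\\ a short proof for weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\leftskip .85cm \rightskip .85cm \parindent 0pt \footnotesize
{\sc Abstract.} Colombo, Crippa, Marconi and Spinolo proved that the density in a nonlocal traffic model obeys an Ole\u{\i}nik-type bound, uniformly as the kernel concentrates, if the datum is one-sided Lipschitz and stays away from vacuum. We give a simpler proof that works directly on the bounded weak solution. The bound says that $u+c(t)x$ is monotone for an explicit function $c$, and we show that the $L^\infty$ defect of monotonicity satisfies a linear Gr\"onwall inequality. No regularity or stability theory is used, and the datum may have infinite total variation. We also derive their convergence theorem and give a short version of their example of total variation blow-up.

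\medskip
{\sc Keywords:} nonlocal conservation law, traffic model, Ole\u{\i}nik estimate, invariant set, local limit.

\medskip
{\sc MSC (2020):} 35L65.
\par}

\section{Introduction}
This note concerns the Cauchy problem
\begin{equation}\label{e:nl}
 \partial_t u_\ee+\partial_x\big[u_\ee V(u_\ee\ast\eta_\ee)\big]=0,\qquad u_\ee(0,\cdot)=u_0,
\end{equation}
where $\eta_\ee(x):=\eta(x/\ee)/\ee$ and the convolution acts on $x\in\R$. In traffic models $u_\ee$ is the density of cars, and their speed $V$ depends on an average of the density ahead. As $\ee\to0^+$ one expects to recover the entropy admissible solution of
\begin{equation}\label{e:cl}
 \partial_t u+\partial_x\big[uV(u)\big]=0,\qquad u(0,\cdot)=u_0.
\end{equation}
The question was raised by Amorim, R.~Colombo and Teixeira~\cite{ACT}, and for general $V$ and $\eta$ the answer is negative~\cite{CCS}. For decreasing $V$ and monotone look-ahead kernels much is now known.
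\begin{itemize}
\item Blandin and Goatin~\cite{BG} proved a maximum principle and the preservation of monotonicity. Keimer and Pflug~\cite{KP19} obtained the local limit for monotone data, and Bressan and Shen~\cite{BS} treated the exponential kernel.
\item Colombo, Crippa, Marconi and Spinolo~\cite{CCMS} proved a one-sided Lipschitz estimate on $u_\ee$ for a wide class of kernels and deduced strong convergence. They also showed that the total variation can blow up in the presence of vacuum.
\item Later convergence results cover more general data. They rely on total variation bounds for $u_\ee\ast\eta_\ee$~\cite{CCDKP,CCMS23}, on compensated compactness~\cite{CDH}, or on viscosity solutions~\cite{KP26}. The last approach gives weak-$\ast$ convergence for all bounded monotone look-ahead kernels.
\item One-sided estimates on the convolution term, for the exponential kernel, are proved in~\cite{Eight}; see also~\cite{BP}. Like the one in~\cite{CCMS}, the proofs in~\cite{Eight} follow an extremum of the derivative of a smooth solution. A one-sided estimate for numerical schemes is given in~\cite{HD}.
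\end{itemize}
Our purpose is to simplify the proof of the estimate in~\cite{CCMS}. We work under the following hypotheses.

\begin{assu}\label{a:V}
$V\in C^2(\R)$ is concave. For some $\delta,u_{\max}>0$ we have $V(u_{\max})=0$ and $V'\le-\delta$ on $[0,u_{\max}]$.
\end{assu}

\begin{assu}\label{a:eta}
The kernel $\eta$ is bounded and nonnegative, has integral $1$, is nondecreasing on $]-\infty,0[$ and vanishes on $]0,+\infty[$.
\end{assu}

For the positive results we also require that, for some $D>0$,
\begin{equation}\label{e:D}
 \eta\le D\eta'\quad\text{in the sense of distributions on }]-\infty,0[.
\end{equation}
The kernels in~\cite[Assumption 2]{CCMS} are those that satisfy Assumption~\ref{a:eta} and~\eqref{e:D} and are in addition Lipschitz continuous on $]-\infty,0]$. For $f\in L^\infty(\R)$, the inequality $\Lip^-f\le c$ means that $x\mapsto f(x)+cx$ is nondecreasing. Functions that agree a.e.\ are always identified.

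\begin{theorem}\label{t:main}
Let Assumptions~\ref{a:V} and~\ref{a:eta} and condition~\eqref{e:D} hold. Suppose that $m\le u_0\le u_{\max}$ and $\Lip^-u_0\le L$ for some $m,L>0$. If $\ee\le m/(2DL)$, then the solution of~\eqref{e:nl} satisfies
\begin{equation}\label{e:main}
 \Lip^-u_\ee(t,\cdot)\le c(t):=\frac{L}{2\delta Lt+1}\qquad\text{for every }t\ge0.
\end{equation}
In particular, $\Lip^-u_\ee(t,\cdot)<1/(2\delta t)$ for $t>0$.
\end{theorem}

With $m=\inf u_0$ this contains~\cite[Theorem 3]{CCMS}, with the same constants. That theorem also assumes that $\TV\,u_0<+\infty$, that the kernel is Lipschitz continuous on $]-\infty,0]$, and that the inequality on $\ee$ is strict.

The proof in~\cite{CCMS} derives a Riccati inequality for $\min_x\partial_xu_\ee$. To do so it needs stability with respect to the datum, propagation of $C^2$ regularity, attainment of the minimum and its Lipschitz dependence on time. It also needs a continuation argument and a separate case that rests on the preservation of monotonicity. We use none of these. Along characteristics, $u_\ee+c(t)x$ is driven by a map that is Lipschitz continuous in $L^\infty$. After we add a multiple of the identity, this map sends monotone profiles to monotone profiles (Lemma~\ref{l:key}). Gr\"onwall's lemma then finishes the proof.

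The use of~\eqref{e:D} to obtain the rate $\dot c=-2\delta c^2$ comes from~\cite{CCMS}, and Lemma~\ref{l:key} is a form of their computation that holds at every point and not only at a minimum. Estimating the distance from a set in order to prove its invariance is a classical method for ODEs, going back to Nagumo~\cite{Nagumo}, Brezis~\cite{Brezis} and Martin~\cite{Martin}. Adding a multiple of the identity is a standard device for quasimonotone systems. What is new here is the observation that these ideas apply to~\eqref{e:main} in $L^\infty$, where no derivative of the solution is needed.

As in~\cite{CCMS}, the estimate yields the local limit by a standard compactness argument.

\begin{corollary}\label{c:conv}
Let Assumptions~\ref{a:V} and~\ref{a:eta} and condition~\eqref{e:D} hold. Suppose that $0<\inf u_0\le u_0\le u_{\max}$ and $\Lip^-u_0<+\infty$, and let $u$ be the entropy admissible solution of~\eqref{e:cl}. Then $u_\ee(t,\cdot)\to u(t,\cdot)$ in $L^1_\loc(\R)$ as $\ee\to0^+$, for every $t\ge0$.
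\end{corollary}

Our tools also give a brief proof of the negative result of~\cite{CCMS}. The mechanism is theirs: small bumps separated by vacuum grow behind a standing queue. Here a single computation covers $\eta=\mathbf 1_{[-1,0]}$ together with the Lipschitz kernels.

\begin{theorem}\label{t:blowup}
Let $V(u)=1-u$ and let $\eta$ satisfy Assumption~\ref{a:eta}. There is a datum $u_0$ with $0\le u_0\le1$, $\TV\,u_0<+\infty$ and $\Lip^-u_0<+\infty$ such that
\[
 \lim_{\ee\to0^+}\TV\,u_\ee(\tau,\cdot)=+\infty\qquad\text{for every }\tau>0.
\]
\end{theorem}

In \S\ref{s:pre} we fix the notation and recall the method of characteristics. Theorem~\ref{t:main} and Corollary~\ref{c:conv} are proved in \S\ref{s:main}, and Theorem~\ref{t:blowup} in \S\ref{s:bu}.

\section{The Cauchy problem for fixed $\ee>0$}\label{s:pre}
Let Assumptions~\ref{a:V} and~\ref{a:eta} hold and let $0\le u_0\le u_{\max}$. By a solution of~\eqref{e:nl} we mean a distributional solution in $C^0([0,+\infty[;L^1_\loc(\R))$ with values in $[0,u_{\max}]$. There is exactly one, see~\cite[Corollary 2.1]{CDKP} and~\cite[Proposition 2.1]{CCMS23}. Our arguments use only this definition. While $\ee$ is fixed we write $u$ for $u_\ee$.

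Let $\gamma(z):=\eta_\ee(-z)$ for $z>0$, taken right continuous, and let $\gamma_0:=\gamma(0^+)=\eta(0^-)/\ee$. Then $\kappa:=-\gamma'$ is a nonnegative measure on $]0,+\infty[$ with mass $\gamma_0$, and $\kappa(]z,+\infty[)=\gamma(z)$. The operators
\[
 Af(x):=\int_0^\infty f(x+z)\gamma(z)\,dz=f\ast\eta_\ee(x),\qquad Bf(x):=\int_0^\infty f(x+z)\,d\kappa(z)
\]
are bounded and order preserving on $L^\infty(\R)$, and
\begin{equation}\label{e:AB}
 (Af)'=Bf-\gamma_0f.
\end{equation}
For $0\le f\le u_{\max}$ we set $b[f]:=V(Af)$ and $a[f]:=-V'(Af)\ge\delta$, so that
\begin{equation}\label{e:b}
 b[f]'=-a[f]\,(Bf-\gamma_0f).
\end{equation}
We also fix the constant $K:=2\gamma_0u_{\max}\max_{[0,u_{\max}]}|V'|$, which satisfies $K\ge2\gamma_0\,a[f]f$.

The solution $u$ solves the linear equation $\partial_tu+\partial_x(bu)=0$ with $b(t,\cdot):=b[u(t)]$. This field is bounded and continuous, and by~\eqref{e:b} it is uniformly Lipschitz continuous in $x$. Let $X$ be its flow: $\partial_tX=b(t,X)$ and $X(0,y)=y$. By the classical theory of characteristics (see for instance~\cite{AC}), each $X(t,\cdot)$ is an increasing bi-Lipschitz bijection of $\R$, and hence preserves null sets. Moreover, for every $t$ and a.e.\ $y$,
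\begin{equation}\label{e:U}
 u(t,X(t,y))=U(t,y):=u_0(y)\exp\Big(-\int_0^t\partial_xb(s,X(s,y))\,ds\Big).
\end{equation}
Thus $U(\cdot,y)$ is locally Lipschitz continuous for a.e.\ $y$, and
\begin{equation}\label{e:ode}
 \partial_tU=-(u\,\partial_xb)(t,X)=\big(a[u]\,u\,(Bu-\gamma_0u)\big)(t,X)\qquad\text{a.e.}
\end{equation}

We need the minimum principle of~\cite{BG}, in a version for half-lines. We agree that $X(t,-\infty)=-\infty$.

\begin{lemma}\label{l:min}
Let $\bar y\in[-\infty,+\infty[$. If $u_0\ge m$ on $]\bar y,+\infty[$, then $u(t,\cdot)\ge m$ on $]X(t,\bar y),+\infty[$ for every $t\ge0$.
\end{lemma}
\begin{proof}
Let $n(t):=\esssup_{y>\bar y}(m-U(t,y))^+$. Since $B$ only involves values to the right, $Bu(t,X(t,y))\ge\gamma_0(m-n(t))$ for a.e.\ $y>\bar y$. For such $y$, \eqref{e:ode} gives $\partial_tU\ge-Kn(t)$ wherever $U<m$. Hence $n(t)\le K\int_0^tn(s)\,ds$, and $n\equiv0$ by Gr\"onwall's lemma.
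\end{proof}

\section{Proof of Theorem~\ref{t:main} and of Corollary~\ref{c:conv}}\label{s:main}
\subsection{Proof of Theorem~\ref{t:main}}
We have to show that $\Phi(t,x):=u(t,x)+c(t)x$ is nondecreasing in $x$. For $c\in[0,L]$ and $0\le f\le u_{\max}$, define
\[
 H_c[f]:=K(f+cx)-f\,b[f]'+c\,b[f]-2\delta c^2x .
\]
Since $\dot c=-2\delta c^2$, equation~\eqref{e:ode} gives, for every $t$ and a.e.\ $y$,
\begin{equation}\label{e:duhamel}
 e^{Kt}\Phi(t,X(t,y))=\Phi(0,y)+\int_0^te^{Ks}H_{c(s)}[u(s)]\big(X(s,y)\big)\,ds .
\end{equation}
The operators $A$ and $B$ are bounded on $L^\infty$, and $V$ and $V'$ are Lipschitz continuous on $[0,u_{\max}]$. By~\eqref{e:b} there is therefore a constant $C$, depending on $\ee$ but not on $c\in[0,L]$, such that
\begin{equation}\label{e:lip}
 \|H_c[f_1]-H_c[f_2]\|_{L^\infty}\le C\|f_1-f_2\|_{L^\infty}\qquad\text{whenever }0\le f_1,f_2\le u_{\max}.
\end{equation}
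The next lemma is a statement about a single function of $x$.

\begin{lemma}\label{l:key}
Let $c\in[0,L]$ and $m\le f\le u_{\max}$. If $f+cx$ is nondecreasing, then so is $H_c[f]$.
\end{lemma}
\begin{proof}
We may assume that $f$ is smooth with bounded derivatives. Indeed, the mollifications $f_n$ of $f$ satisfy the hypotheses, and $H_c[f_n]\to H_c[f]$ a.e.\ by~\eqref{e:b}, because $A$ and $B$ commute with mollification.

Write $a=a[f]$, $b=b[f]$ and $g:=f'+c\ge0$. Then $(Af)'=Ag-c$, and~\eqref{e:D} gives $Bg\ge Ag/(D\ee)$. Using $V''\le0$ and~\eqref{e:AB}, we get
\[
 b'=a\,(c-Ag),\qquad -b''\ge a\,(Ag)'\ge a\Big(\frac{Ag}{D\ee}-\gamma_0g\Big).
\]
Therefore
\begin{align*}
 H_c[f]'&=(K-b')\,g+2c\,b'-f\,b''-2\delta c^2\\
 &\ge\big(K-b'-\gamma_0af\big)\,g+a\Big(\frac f{D\ee}-2c\Big)Ag+2(a-\delta)c^2 .
\end{align*}
The first term is nonnegative because $b'\le\gamma_0af$ by~\eqref{e:b} and $K\ge2\gamma_0af$. The second is nonnegative because $f/(D\ee)\ge m/(D\ee)\ge2L\ge2c$, and the third because $a\ge\delta$.
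\end{proof}

We measure the failure of~\eqref{e:main} by
\[
 \omega(t):=\esssup_{x_1<x_2}\big(\Phi(t,x_1)-\Phi(t,x_2)\big)^+\in[0,u_{\max}].
\]
{\sc Step 1:} comparison with a monotone profile. Fix $s\ge0$ and define $f$ by
\[
 f(x)+c(s)x:=\essinf_{z>x}\Phi(s,z).
\]
The right-hand side is nondecreasing in $x$, and it lies between $\Phi(s,x)-\omega(s)$ and $\Phi(s,x)$ for a.e.\ $x$. It is also at least $m+c(s)x$, since $u\ge m$ by Lemma~\ref{l:min}. Thus
\begin{equation}\label{e:f}
 m\le f\le u(s)\le u_{\max},\qquad\|u(s)-f\|_{L^\infty}\le\omega(s).
\end{equation}
By Lemma~\ref{l:key} the function $H_{c(s)}[f]$ is nondecreasing, so~\eqref{e:lip} yields
\begin{equation}\label{e:almost}
 H_{c(s)}[u(s)](x_1)-H_{c(s)}[u(s)](x_2)\le2C\omega(s)\qquad\text{for a.e.\ }x_1<x_2.
\end{equation}
{\sc Step 2:} conclusion. Write~\eqref{e:duhamel} at two points $y_1<y_2$ and subtract. The function $\Phi(0,\cdot)=u_0+Lx$ is nondecreasing, and the flow preserves order and null sets. Hence~\eqref{e:almost} gives
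\[
 e^{Kt}\omega(t)\le2C\int_0^te^{Ks}\omega(s)\,ds\qquad\text{for every }t\ge0.
\]
As $\omega$ is bounded, Gr\"onwall's lemma implies $\omega\equiv0$. By~\eqref{e:f}, $\Phi(s,\cdot)$ then coincides with the nondecreasing function $f+c(s)x$ for every $s\ge0$, which is~\eqref{e:main}.\qed

\begin{remark}
The constants $K$ and $C$ blow up as $\ee\to0^+$. This does no harm, since they are only used to show that a quantity which starts at $0$ remains $0$.
\end{remark}

\subsection{Proof of Corollary~\ref{c:conv}}
Fix $L>0$ with $\Lip^-u_0\le L$.

\noindent{\sc Step 1:} compactness. By Theorem~\ref{t:main}, for small $\ee$ all the functions $u_\ee(t,\cdot)$ belong to the set
\[
 \{f:\ 0\le f\le u_{\max},\ \Lip^-f\le L\}.
\]
By Helly's theorem applied to $f+Lx$, this set is compact in $L^1_\loc(\R)$. On it, the topology of $L^1_\loc$ therefore agrees with that of distributions. By~\eqref{e:nl}, for each test function $\psi$ the map $t\mapsto\int u_\ee\psi\,dx$ is Lipschitz continuous, uniformly in $\ee$. By the Arzel\`a--Ascoli theorem, every sequence $\ee_n\to0^+$ has a subsequence along which $u_\ee$ converges to some $\tilde u$ in $C^0([0,T];L^1_\loc(\R))$ for all $T>0$.

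\noindent{\sc Step 2:} identification of the limit. Since $\eta_\ee$ is an approximate identity and the solutions are uniformly bounded, $u_\ee\ast\eta_\ee\to\tilde u$ in $L^1_\loc$ along the same subsequence. So $\tilde u$ is a distributional solution of~\eqref{e:cl}, and $\Lip^-\tilde u(t,\cdot)\le1/(2\delta t)$ by~\eqref{e:main}. The flux satisfies $(vV(v))''=2V'(v)+vV''(v)\le-2\delta$ on $[0,u_{\max}]$. Ole\u{\i}nik's uniqueness theorem~\cite{Oleinik} states that, for a uniformly concave $C^2$ flux, a bounded distributional solution with $\Lip^-\tilde u(t,\cdot)\le\mathrm{const}/t$ is the entropy admissible one. Hence $\tilde u=u$, and the whole family converges.\qed

\section{Proof of Theorem~\ref{t:blowup}}\label{s:bu}
Here $u_{\max}=1$ and $a[u]\equiv1$. We choose
\[
 u_0(x):=\begin{cases}0&x\le-1,\\ |x|\,\big(\sin\log\frac1{|x|}\big)^+&-1<x<0,\\ 1&x\ge0.\end{cases}
\]
This function takes values in $[0,1]$, is $\sqrt2$-Lipschitz on $]-\infty,0[$ and jumps upward at $0$. Hence $\Lip^-u_0\le\sqrt2$ and $\TV\,u_0\le1+\sqrt2$. Fix $\tau>0$ and $\ee\in\,]0,1[$, and pick $r\in\,]0,1[$ such that $\eta\ge\frac34\eta(0^-)$ on $]-r,0[$.

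\noindent{\sc Step 1:} the queue does not move. By Lemma~\ref{l:min} with $m=1$ and $\bar y=0$, we have $u(t,\cdot)=1$ to the right of $X(t,0)$. So $b(t,X(t,0))=0$ and $X(t,0)\equiv0$. Since $b\ge0$, it follows that $y\le X(t,y)<0$ for all $y<0$.

\noindent{\sc Step 2:} growth behind the queue. For a.e.\ $y\in\,]-\ee r,0[$, Step 1 gives
\[
 Bu(t,X)\ge\kappa\big(]\,|X|,+\infty[\big)=\gamma(|X|)\ge\tfrac34\gamma_0 .
\]
By~\eqref{e:ode}, we then have $\partial_tU\ge\gamma_0U/4$ whenever $U\le1/2$. Consequently
\begin{equation}\label{e:growth}
 U(\tau,y)\ge\min\big\{\tfrac12,\ u_0(y)\,e^{\gamma_0\tau/4}\big\}.
\end{equation}

\noindent{\sc Step 3:} counting oscillations. Write $y=-e^{-s}$ with $\log\frac1{\ee r}<s<\gamma_0\tau/4$. Then $U(\tau,y)\ge1/2$ where $\sin s\ge1/2$, by~\eqref{e:growth}, and $U(\tau,y)=0$ where $\sin s\le0$, by~\eqref{e:U}. Since $X(\tau,\cdot)$ is increasing and bi-Lipschitz, each interval $[2\pi k,2\pi(k+1)]$ in this range of $s$ contributes at least $1/2$ to the total variation of $u(\tau,\cdot)$. Recalling that $\gamma_0=\eta(0^-)/\ee$, we obtain
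\[
 \TV\,u_\ee(\tau,\cdot)\ge\frac1{4\pi}\Big(\frac{\eta(0^-)\,\tau}{4\ee}-\log\frac1{\ee r}\Big)-1 .
\]
As $\eta(0^-)>0$, the right-hand side tends to $+\infty$ when $\ee\to0^+$.\qed

\end{document}
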